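# Multiple windings as relics of symmetry breaking: A hierarchy of scaling tilts from a smooth random order parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the quadrupling of the Kibble–Zurek exponent for small loops is the first member of an infinite hierarchy. When the order parameter left by a quench is a smooth random field with correlation length $\hat\xi$, a circle of radius $R\ll\hat\xi$ traps $|\mathcal W|=k$ quanta with probability proportional to $(R/\hat\xi)^{2k^2}$. The exponent of the quench rate is therefore $4k^2$ times the one that governs the dispersion of $\mathcal W$ in large loops. We obtain the exact prefactor for every $k$, without assuming Gaussianity or isotropy. Models of independent vortex–antivortex pairs give a factor $4k$ instead, and so hold for such fields only at $k=1$.

We also show that the shape of a small loop changes the exponent. Double windings occur with probability $(R/\hat\xi)^{8+o(1)}$ for every convex loop and $(R/\hat\xi)^{7+o(1)}$ for every non-convex one. For point defects in $d$ dimensions the two exponents are $d+6$ and $d+5$.

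## 1. Introduction

In the Kibble–Zurek mechanism (KZM), regions separated by more than a length $\hat\xi$ break symmetry independently, and topological defects record their disagreement [1,2]. Around a large loop of circumference $\mathcal C$ the phase performs a random walk, so the winding number has dispersion $\sqrt{\langle\mathcal W^2\rangle}\sim(\mathcal C/\hat\xi)^{1/2}$.

Zurek [3] recovered this law from randomly scattered vortex–antivortex pairs, and pointed out that it tilts for small loops. The probability of trapping one quantum scales as $\hat\xi^{-2}$, which quadruples the exponent. The change of slope was subsequently tested in hexagonal manganites [4].

Massaro, Shinn, Thudiyangal and del Campo [5] have since used independent pairs to derive the whole distribution of $\mathcal W$. Let $p_k$ be the probability of $|\mathcal W|=k$, and $\langle n\rangle$ the mean number of vortices of either sign inside the loop. For a small loop in a large sample, their distribution reduces to

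$$p_k^{\rm pairs}\simeq\frac{2}{k!}\left(\frac{\langle n\rangle}{2}\right)^{k},\qquad k\ge1. \tag{1}$$

Independent individual vortices [6] give the same result. Equation (1) depends on the loop only through its area, an instance of the area rule examined in [5].

In this paper we derive $p_k$ from the order parameter itself. For a small circle we find

$$p_k\propto\left(\frac{R}{\hat\xi}\right)^{2k^2}\propto\langle n\rangle^{k^2}. \tag{2}$$

The origin of the exponent is simple. On a circle of radius $\rho=R/\hat\xi$, the $m$th angular Fourier mode of a smooth field has typical size $\rho^{|m|}$. For mode $k$ to compete, each complex amplitude with $|m|<k$ must be unusually small, by a factor $\rho^{k-|m|}$. Each costs a probability $\rho^{2(k-|m|)}$, and $\sum_{|m|<k}(k-|m|)=k^2$.

Sections 3 and 4 turn this count into a proof and supply the prefactor. Section 5 shows that other shapes obey other laws. For a loop of size $R$,

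$$p_2=\left(\frac{R}{\hat\xi}\right)^{8+o(1)}\ \text{(convex)},\qquad p_2=\left(\frac{R}{\hat\xi}\right)^{7+o(1)}\ \text{(non-convex)}. \tag{3}$$

## 2. Smooth order parameters in the Kibble–Zurek mechanism

A linear quench of duration $\tau_Q$, through a transition with critical exponents $\nu$ and $z$, selects the length [2]

$$\hat\xi\propto\tau_Q^{\nu/(1+z\nu)}. \tag{4}$$

We adopt the scaling hypothesis of KZM: when the defects form, the coarse-grained order parameter is proportional to $\Psi(\mathbf x/\hat\xi)$, and the statistics of $\Psi$ do not depend on $\tau_Q$. Lengths will be measured in units of $\hat\xi$. We make two assumptions about $\Psi$.

**(A)** The field is smooth on a ball around the origin. For each $r$, the supremum $\|\Psi\|_r$ over that ball of its derivatives up to order $r$ has finite moments of all orders.

**(B)** For each $r$, the Taylor coefficients at the origin up to order $r$ have a joint probability density that is continuous, positive, and decays faster than any power.

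By (A) and Markov's inequality, for any $\epsilon>0$ the event $\|\Psi\|_r>\rho^{-\epsilon}$ has probability smaller than every power of $\rho$ as $\rho\to0$. We call such events *negligible*. If $\Psi$ vanishes on the loop, we set $\mathcal W=0$.

The standard example is the Gaussian field of Halperin [7] and of Liu and Mazenko [8], which describes the linear stage of the instability. A stationary Gaussian field satisfies (A) when all moments of its power spectrum are finite. It satisfies (B) when the spectrum has a density, because no nonzero polynomial in the wave vector can then vanish almost everywhere on the spectrum. Both conditions survive when the Gaussian measure is reweighted by a bounded, positive, continuous functional, such as $\exp(-\int_{|\mathbf x|<1}|\Psi|^4)$.

For Gaussian fields the variance of $\mathcal W$, including its crossover from an area law to a perimeter law, is known [9,10]. Gaussian fluctuations of the winding along long paths have been proved as well [11]. These results do not determine the small-loop behaviour of $p_k$ for $k\ge2$.

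## 3. Winding number from Fourier modes

We need two deterministic facts. The first says that a large winding number is possible only when the low modes are controlled by the rest of the field. Related arguments are used to bound the overcrowding of zeros of random analytic functions [12].

**Lemma 1.** *Let $T(\theta)=\sum_{|m|<k}w_me^{im\theta}$, and let $g$ be a complex periodic function of class $C^{2k}$. If $T+g$ has winding number $|\mathcal W|\ge k$, then*

$$\max_{|m|<k}|w_m|\le C_k\|g\|_{C^{2k}}, \tag{5}$$

*where $C_k$ depends only on $k$.*

*Proof.* The curve $T+g$ crosses the imaginary axis at least $2k$ times. Put $\zeta=e^{i\theta}$. Then $\zeta^{k-1}\operatorname{Re}T$ is a polynomial in $\zeta$ of degree at most $2k-2$, and it agrees with $-\zeta^{k-1}\operatorname{Re}g$ at $2k-1$ distinct points of the unit circle. Newton's interpolation formula bounds its coefficients by a constant times the divided differences of $\zeta^{k-1}\operatorname{Re}g$ of orders $p\le2k-2$.

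For $j\ge0$, the divided difference of order $p$ of $\zeta^j$ is a sum of $\binom jp$ monomials in the nodes. For $j<0$ it is, up to sign, a sum of $\binom{|j|+p-1}{p}$ monomials in their inverses. Every such monomial has modulus one. The divided difference is therefore $O((1+|j|)^{2k-2})$, however close together the nodes are.

The Fourier coefficients of $\zeta^{k-1}\operatorname{Re}g$ are $O((1+|j|)^{-2k}\|g\|_{C^{2k}})$, so the sum over $j$ converges. This bounds $\operatorname{Re}T$. Crossings of the real axis bound $\operatorname{Im}T$ in the same way. ∎

The second fact measures the set of low modes that permit maximal winding. Call a polynomial *stable* if all its zeros lie in the open unit disc. Volumes of sets of stable polynomials are a classical subject [13], and we derive the version we need. Write $[x]_+=\max(x,0)$.

**Lemma 2.** *Fix $a\neq0$, $b\in\mathbb C$ and $N\ge2$. The set of intermediate coefficients for which $a\zeta^N+\dots+b$ is stable has Lebesgue measure in $\mathbb C^{N-1}$ equal to*

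$$\frac{\pi^{N-1}}{(N-1)!}\,\big[\,|a|^2-|b|^2\big]_+^{N-1}. \tag{6}$$

*Proof.* Let $\Phi$ be monic of degree $N$, with $\Phi(0)=\beta$. The Schur–Cohn criterion states that $\Phi$ is stable exactly when $|\beta|<1$ and

$$\Phi(\zeta)=\zeta\,\Theta(\zeta)+\beta\,\zeta^{N-1}\,\overline{\Theta(1/\bar\zeta)}$$

for a stable monic $\Theta$ of degree $N-1$.

At fixed $\beta\ne0$, the map from the $N-1$ free coefficients of $\Theta$ to the intermediate coefficients of $\Phi$ is $1+|\beta|J$. Here $J$ reverses their order, conjugates them, and multiplies them by $\beta/|\beta|$. It is an antilinear involution, so its eigenvalues $\pm1$ each have real multiplicity $N-1$. The Jacobian is thus $(1-|\beta|^2)^{N-1}$, which also holds at $\beta=0$.

Let $V_N$ be the total volume of stable monic polynomials of degree $N$. The volume at fixed $\beta$ is $(1-|\beta|^2)^{N-1}V_{N-1}$. Integrating over $\beta$ gives $V_N=\pi V_{N-1}/N$, and $V_1=\pi$, so $V_N=\pi^N/N!$. Setting $\beta=b/a$ and multiplying by the scale factor $|a|^{2(N-1)}$ gives (6). ∎

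## 4. Scaling tilts for small circles

Use the complex coordinate $\zeta$ in the plane, and let $c_{ij}$ be the Taylor coefficient of $\zeta^i\bar\zeta^j$ in $\Psi$. For $m\ge0$ put $a_m=c_{m0}$ and $a_{-m}=c_{0m}$. We call the coefficients with $i,j\ge1$ *mixed*. Let $f_k(a,b)$ be the joint density of $(a_m)_{|m|\le k}$, evaluated at $a_k=a$, $a_{-k}=b$, and $a_m=0$ for $|m|<k$.

**Theorem 1.** *Assume (A) and (B), and let $\mathcal W$ be the winding number on the circle $|\zeta|=\rho$. For each $k\ge1$, as $\rho\to0$,*

$$\Pr(\mathcal W=\pm k)=\big(A_{\pm k}+o(1)\big)\rho^{2k^2},\qquad \Pr(|\mathcal W|>k)=o(\rho^{2k^2}), \tag{7}$$

*with the finite, positive amplitudes*

$$A_{\pm k}=\frac{\pi^{2k-1}}{(2k-1)!}\int f_k(a,b)\,\big[\pm(|a|^2-|b|^2)\big]_+^{2k-1}\,d^2a\,d^2b. \tag{8}$$

For $k=1$, the quantity $|a|^2-|b|^2$ is the Jacobian of $\Psi$, and (8) is $\pi$ times the Kac–Rice density of vortices of one sign [7,9]. Equation (8) extends that formula to every winding number.

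*Proof.* Taylor expansion to order $k$ gives

$$\rho^{-k}\Psi(\rho e^{i\theta})=F(\theta)+E(\theta),\qquad F=\sum_{|m|<k}w_me^{im\theta}+a\,e^{ik\theta}+b\,e^{-ik\theta},$$

where $a=a_k$, $b=a_{-k}$, and

$$w_m=\rho^{|m|-k}\Big(a_m+\sum_{\substack{i-j=m,\ i,j\ge1\\ i+j\le k}}\rho^{\,i+j-|m|}c_{ij}\Big). \tag{9}$$

Every power of $\rho$ in the last sum is at least two.

Spatial derivatives of order $l\le2k$ of the Taylor remainder are $O(\rho^{\max(k+1-l,0)}\|\Psi\|_{2k})$ on the circle. When we differentiate with respect to $\theta$, each of them comes multiplied by $\rho^l$. Hence $\|E\|_{C^{2k}}\le C\rho\|\Psi\|_{2k}$. Outside a negligible event, therefore, $\|E\|_{C^{2k}}\le\eta:=C\rho^{1/2}$.

Let $I$ be one of the sets $\{k\}$, $\{-k\}$, $\{j:|j|>k\}$. Define two events that involve only $(w,a,b)$:

- $\mathcal L$: the winding number of $F$ lies in $I$, and $\min|F|>\eta$.
- $\mathcal U$: the winding number of $F+E'$ lies in $I$ for some $E'$ with $\|E'\|_{C^{2k}}\le\eta$.

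Up to negligible terms, $\Pr(\mathcal L)\le\Pr(\mathcal W\in I)\le\Pr(\mathcal U)$.

Write both bounds as integrals against the density of the coefficients of order at most $k$. Change variables from $(a_m)_{|m|<k}$ to $(w_m)$, holding $a$, $b$ and the mixed coefficients fixed. By (9) the Jacobian is

$$\prod_{|m|<k}\rho^{2(k-|m|)}=\rho^{2k^2}.$$

We now take the limit of the remaining integrals. For $\eta\le1$, Lemma 1 confines both events to $|w|\le C(1+|a|+|b|)$. By (B), the density decays faster than any power of $a$, $b$ and the mixed coefficients, uniformly in $w$ and $\rho$. The integrands thus have a common integrable bound.

At fixed values of the new variables, (9) gives $a_m\to0$ for $|m|<k$. For almost every $(w,a,b)$ the function $F$ has no zero, and the indicators of both $\mathcal L$ and $\mathcal U$ tend to the indicator of $\mathcal W(F)\in I$. Dominated convergence, followed by integration over the mixed coefficients, yields

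$$\lim_{\rho\to0}\frac{\Pr(\mathcal W\in I)}{\rho^{2k^2}}=\int f_k(a,b)\,\operatorname{Vol}\{w:\mathcal W(F)\in I\}\,d^2a\,d^2b. \tag{10}$$

Finally, $e^{ik\theta}F$ is a polynomial in $e^{i\theta}$ of degree $2k$, with leading coefficient $a$ and constant term $b$. By the argument principle, $\mathcal W(F)+k$ counts its zeros in the unit disc. Thus $|\mathcal W(F)|>k$ is impossible, and $\mathcal W(F)=k$ means that the polynomial is stable. Lemma 2 with $N=2k$ gives $A_k$. Reversing $\theta$ exchanges $a$ and $b$ and gives $A_{-k}$. ∎

Linear changes of coordinates preserve (A) and (B), so the exponent $2k^2$ also holds for ellipses.

For an isotropic, phase-invariant Gaussian field the amplitudes are elementary. Normalize $\langle|\Psi|^2\rangle=1$, and let $\langle q^{2m}\rangle$ denote the moments of the power spectrum. A rotation by $\varphi$ multiplies $a_m$ by $e^{im\varphi}$, so the $a_m$ are independent complex Gaussians. Their variances are

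$$v_m=v_{-m}=\frac{\langle q^{2m}\rangle}{4^m(m!)^2},\qquad m\ge0.$$

The vanishing coefficients contribute $\prod_{|m|<k}(\pi v_m)^{-1}$ to $f_k$. The variable $(|a|^2-|b|^2)/v_k$ has density $\frac12e^{-|x|}$, so

$$\big\langle[\,|a|^2-|b|^2]_+^{2k-1}\big\rangle=\tfrac12(2k-1)!\,v_k^{2k-1}.$$

The factorials and powers of $\pi$ in (8) cancel. Adding the two signs leaves

$$p_k=\big(1+o(1)\big)\,\rho^{2k^2}\prod_{|m|<k}\frac{v_k}{v_m}. \tag{11}$$

The correlation function $e^{-r^2/2}$ is the usual approximation for a damped quench [10]. It gives $v_m=1/(2^mm!)$ and $\langle n\rangle=\rho^2/2$, and hence

$$p_k\simeq\frac{\big[0!\,1!\cdots(k-1)!\big]^2}{(k!)^{2k-1}}\,\langle n\rangle^{k^2}. \tag{12}$$

The first three probabilities are $\langle n\rangle$, $\langle n\rangle^4/8$ and $\langle n\rangle^9/1944$. Independent pairs would give $\langle n\rangle$, $\langle n\rangle^2/4$ and $\langle n\rangle^3/24$.

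## 5. Scaling tilts, loop shapes, and monopoles

Ref. [3] raised two further questions: what happens when the loop is deformed, and how the argument extends to monopoles. For double charges in small regions we can answer both at once.

Let $\Psi$ now map $d$-dimensional space to $\mathbb R^d$, with $d\ge2$. Let $\Omega$ be a bounded connected open set with Lipschitz boundary. We write $\mathcal W$ for the net topological charge in $\rho\Omega$, that is, the degree of $\Psi/|\Psi|$ on its boundary.

**Theorem 2.** *Assume (A) and (B). Put $\alpha=d+6$ if $\Omega$ is convex, and $\alpha=d+5$ otherwise. There is a $c>0$ such that, for each $\gamma>0$ and all sufficiently small $\rho$,*

$$c\,\rho^{\alpha}\le\Pr(|\mathcal W|=2)\le\Pr(|\mathcal W|\ge2)\le\rho^{\alpha-\gamma}. \tag{13}$$

The exponent $d+5$ has a precedent in the repulsion of critical points of Gaussian fields. Azaïs and Delmas [14] bounded the correlation of two maxima at distance $r$ by $r^{5-d-\epsilon}$ times a constant. In the plane, Ladgham and Lachièze-Rey [15] showed that the mean number of pairs of extrema in a disc is of order $\rho^7$. Those results concern gradient fields, and they count like defects whatever else the region contains. The net charge also counts the opposite defect that typically lies between them, and this is why convexity matters.

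*Proof.* Fix a small $\epsilon>0$ and put $K=\rho^{-\epsilon}$. We write $X\lesssim Y$ when $X\le CK^CY$ for small $\rho$, with $C$ independent of $\rho$ and $\epsilon$.

**Reduction to polynomials.** Let $P$ be the Taylor polynomial of $\Psi$ of degree $d+6$, and put $\eta=\rho^{d+7}$. Outside a negligible event, the coefficients of $P$ are $O(K)$, and $|\Psi-P|\lesssim\eta$ on the closure of $\rho\Omega$. The two maps then have the same degree, unless $|P|\lesssim\eta$ somewhere on the boundary.

Cover the boundary by $O(\eta^{1-d})$ balls of radius $\eta$, and fix the nonconstant coefficients of $P$. The values of the constant term that make $|P|\lesssim\eta$ in a given ball fill a volume $\lesssim\eta^d$. The exceptional event therefore has probability $\lesssim\rho^{d+7}$, which can be discarded when $\epsilon$ is small.

By (B), the density of $P$ is bounded above, and it is bounded below on bounded sets. It remains to estimate Lebesgue measures of sets of polynomials. By Sard's theorem we may assume that all zeros of $P$ are nondegenerate.

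**Counting by a marked zero.** For any nonnegative measurable function $\chi$,

$$\int dP\sum_{p:\,P(p)=0}\chi\big(p,P(p+\cdot)\big)=\int dp\int d\tilde P\;|\det D\tilde P(0)|\;\chi(p,\tilde P), \tag{14}$$

where $\tilde P$ runs over polynomials with no constant term. To see this, use the area formula to exchange the constant term of $P$ for the position $p$. Then re-expand about $p$, which is a triangular change of the other coefficients with unit determinant.

Let $s_1\ge\dots\ge s_d$ be the singular values of the derivative at the marked zero, and abbreviate $s=s_{d-1}$ and $t=s_d$. Lebesgue measure on matrices has the Jacobian $\prod_{i<j}(s_i^2-s_j^2)$ in these variables, and the determinant has modulus $\prod_is_i$. After integration over the other singular values and the orthogonal frames, the weight in (14) is

$$\lesssim s^3\,t\,ds\,dt. \tag{15}$$

It follows that polynomials having a zero in $\rho\Omega$ with $s\le K^2\rho$ fill a measure

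$$\lesssim\rho^d\int_0^{K^2\rho}s^5\,ds\lesssim\rho^{d+6}.$$

This is small enough for either value of $\alpha$.

**The zeros lie on a curve.** Consider a zero, at distance $O(\rho)$ from the origin, where $s\ge K^2\rho/2$. Centre the coordinates there, and use the singular vectors as axes in both source and target. Write points as $(x,y)\in\mathbb R\times\mathbb R^{d-1}$, and write $P=(u,v)$ with $v$ scalar. The linear part of $P$ is $(Sy,\,tx)$, where $S=\operatorname{diag}(s_1,\dots,s_{d-1})$.

Fix $L$ and work in the cylinder $|x|,|y|\le L\rho$. There $DP$ differs from its central value by $O(K\rho)=O(s/K)$. For each $x$, the map $y\mapsto y-S^{-1}u(x,y)$ is therefore a contraction of the ball $|y|\le L\rho$. Hence $u=0$ is a single graph $y=h(x)$, with $h(0)=h'(0)=0$. Differentiating $u(x,h(x))=0$, and using $\|(D_yu)^{-1}\|\le2/s$ and $s\lesssim1$, gives

$$|h'|\le1,\qquad|h''|\lesssim1/s,\qquad|h'''|\lesssim1/s^2.$$

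The zeros of $P$ in the cylinder correspond to the zeros of $g(x)=v(x,h(x))$. In $g'''$, the term containing $h'''$ is multiplied by $D_yv=O(K\rho)$. Since $\rho<s$,

$$|g'''|\lesssim1+1/s+\rho/s^2\lesssim1/s. \tag{16}$$

On the graph, $\det DP=\pm\det(D_yu)\,g'$ with a fixed choice of sign, and $\det D_yu$ does not vanish. The charges therefore alternate along the curve, as in the sign principle of wave vortices [16].

**Upper bound.** Suppose that $|\mathcal W|\ge2$ and that every zero in $\rho\Omega$ has $s>K^2\rho$. Centre the cylinder at one of these zeros, with $L$ large enough that it contains $\rho\Omega$. Consecutive alternating charges sum to $0$ or $\pm1$. There must therefore be a zero $p_*\notin\rho\Omega$ that lies on the curve between two zeros $p',p''\in\rho\Omega$.

The point $p_*$ lies in a fixed ball of volume $O(\rho^d)$. By the bound on $h''$, it is also within a distance $\lesssim\rho^2/s$ of the chord $p'p''$. If $\Omega$ is convex, that chord lies inside $\rho\Omega$. Then $p_*$ lies in an exterior shell of thickness $\lesssim\rho^2/s$, whose volume is $\lesssim\rho^{d+1}/s$ by Steiner's formula.

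Now repeat the construction with centre $p_*$ and a larger $L$. This changes $s$ only by a factor $1+O(1/K)$. The new function $g$ has three zeros in an interval of length $O(\rho)$. Rolle's theorem and (16) give

$$t=|g'(0)|\lesssim\rho^2/s,\qquad|\partial_x^2v(0)|=|g''(0)|\lesssim\rho/s. \tag{17}$$

For a given first derivative, the second condition confines the quadratic coefficients to a slab of width $\lesssim\rho/s$.

Mark the zero $p_*$ in (14), and let $V(s)$ be the volume available to it. Equations (15) and (17) bound the measure by

$$\lesssim\int_\rho^{CK}s^3\Big(\frac{\rho^2}{s}\Big)^2\frac{\rho}{s}\,V(s)\,ds=\rho^5\int_\rho^{CK}V(s)\,ds. \tag{18}$$

In general $V\lesssim\rho^d$, which gives $\rho^{d+5}$. For convex $\Omega$ we have $V\lesssim\rho^{d+1}/s$, which gives $\rho^{d+6}\log(1/\rho)$. Choosing $\epsilon$ small proves the upper bound.

**Lower bound.** Rotations, and translations by $O(\rho)$, preserve Lebesgue measure on polynomials and keep bounded sets bounded. We may thus choose the origin and axes freely. Split the coordinates as $(x,y)\in\mathbb R^j\times\mathbb R^{d-j}$, and choose a polynomial map $G:\mathbb R^j\to\mathbb R^j$ of degree $\mu$ as follows.

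- For convex $\Omega$, put the origin inside it, and take $j=2$, $\mu=2$ and $G=(x_1+ix_2)^2$.
- For non-convex $\Omega$, the closure is also non-convex, because a Lipschitz domain is the interior of its closure. Choose the $x$ axis through points $b_1<b_2<b_3$, with $b_1,b_3$ in $\Omega$ and $b_2$ outside its closure. Take $j=1$, $\mu=3$ and $G=(x-b_1)(x-b_2)(x-b_3)$.

In both cases $(y,G(x))$ has no zero on $\partial\Omega$ and has degree $\pm2$ on $\Omega$. Let $G_\mu$ be the top-degree part of $G$, and fix a small $\delta>0$.

Consider polynomials $P=(u,v)$, with $v$ now $\mathbb R^j$-valued, such that $|u(0)|\le\delta\rho$. Reserve the coefficients in $v$ of monomials in $x$ alone of degree less than $\mu$. Let every other coefficient lie within $\delta$ of the corresponding coefficient of $(y,G_\mu(x))$.

Near the origin, $u=0$ is a graph $y=h(x)$, and $h$ and its derivatives are $O(\delta)$. (When $j=d$, both $u$ and $y$ are absent.) The reserved coefficients add an arbitrary polynomial of degree less than $\mu$ to $g(x)=v(x,h(x))$. Choose them so that each Taylor coefficient of $g$ of order $l<\mu$ is within $\delta\rho^{\mu-l}$ of $\rho^{\mu-l}$ times the corresponding coefficient of $G$. Then, on the closure of $\Omega$,

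$$\big(\rho^{-1}u(\rho x,\rho y),\ \rho^{-\mu}g(\rho x)\big)=(y,G(x))+O(\delta).$$

For small $\delta$, the map $(u,g)$ therefore has degree $\pm2$ on $\rho\Omega$. So does $P$: since $v=g$ wherever $u=0$, the linear homotopy between the two maps has no zero on the boundary.

These polynomials form a bounded set. The constraint on $u(0)$ contributes a factor $\rho^{d-j}$ to its volume. The reserved coefficients contribute $\rho^{2(2+1+1)}=\rho^8$ in the first case and $\rho^{3+2+1}=\rho^6$ in the second. The volumes are thus constant multiples of $\rho^{d+6}$ and $\rho^{d+5}$. ∎

For higher windings, convexity alone no longer fixes the exponent. Take the square with corners $\pm1\pm i$, and the cubic

$$H(\zeta)=7\zeta-5\zeta^2\bar\zeta-\bar\zeta^3 .$$

On the side $\zeta=1+iy$ it equals $(1-2y^2)+i(5y-6y^3)$, whose phase advances by $5\pi/2$ as $y$ runs from $-1$ to $1$. Since $H(i\zeta)=iH(\zeta)$, it winds five times around the square.

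Require each Taylor coefficient of $\Psi$ of order $l\le3$ to lie within $\delta\rho^{3-l}$ of $\rho^{3-l}$ times that of $H$. Outside a negligible event, $\rho^{-3}\Psi(\rho\zeta)$ is then uniformly close to $H$ on the square. There are $l+1$ complex coefficients of order $l$, so

$$p_5^{\rm square}\ge c\,\rho^{2(3+4+3)}=c\,\rho^{20},\qquad\text{whereas}\qquad p_5^{\rm circle}\propto\rho^{50}. \tag{19}$$

A sufficiently small square traps five quanta more often than a circle of equal area traps four.

## 6. Scaling tilts and experiments

By (4), the dispersion for large loops scales as $\tau_Q^{-\sigma}$, with $\sigma=\nu/[2(1+z\nu)]$. Theorem 1 gives, for small circles,

$$p_k\propto\tau_Q^{-4k^2\sigma}. \tag{20}$$

The quadrupling of [3] is followed by factors of $16$, $36$, $64$ and so on. For double windings in non-convex loops the factor is $14$. With the mean-field values $\nu=\frac12$ and $z=2$, for which $\sigma=\frac18$, the predicted exponents of $1/\tau_Q$ are as follows.

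| Trapped charge | Independent pairs | Smooth order parameter |
|---|---|---|
| One quantum, circle | 1/2 | 1/2 |
| Two quanta, convex loop | 1 | 2 |
| Two quanta, non-convex loop | 1 | 7/4 |
| Three quanta, circle | 3/2 | 9/2 |
| Net monopole charge 2, convex region in 3-D | 3/2 | 9/4 |
| Net monopole charge 2, non-convex region in 3-D | 3/2 | 2 |

These predictions are compatible with the small-loop tests in [4,5]. The moments and histograms examined there are dominated by $\mathcal W=0,\pm1$, for which the two descriptions agree. Distinguishing them requires counting the double windings separately.

This can be done at a single quench rate, by placing circles of several radii on a map of vortex positions. For an isotropic Gaussian field, (11) gives

$$\frac{p_2}{p_1^4}\to\frac1{64}\left(\frac{\langle q^4\rangle}{\langle q^2\rangle^2}\right)^3, \tag{21}$$

which is $1/8$ for the correlation function used in (12). Independent pairs give $p_2/p_1^2\to1/4$ instead. Neither ratio requires a measurement of $\hat\xi$.

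## 7. Why not pairs, and how smooth?

Independent pairs describe how each vortex is screened by a partner, which is enough for the perimeter law. They also allow two like charges from different pairs to approach each other freely.

A smooth field does not allow this. In the plane, two nearby like charges require either that the whole gradient be small, or that they lie on a nearly straight nodal line with an opposite charge between them. The second arrangement is the more probable. A non-convex loop can pass around the middle charge, while a convex loop excludes it only in a narrow range of positions.

The theorems rest on (A) and (B), and their translation into quench rates rests on the scaling hypothesis of Section 2. We have not derived these from nonlinear quench dynamics. Thermal fluctuations make the microscopic field rough, so the loop must be larger than the scale on which they are filtered out. Saturation of the amplitude leaves $\mathcal W$ unchanged as long as the zeros stay in place, but later motion and annihilation of vortices can alter the statistics.

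Our loops are also contours drawn in an extended sample. An isolated narrow ring has no field in its interior, and its trapping probability can fall exponentially with decreasing size [10].

## 8. Discussion, summary and outlook

We have obtained the leading small-loop probability of every winding number on a circle. The exponent $2k^2$ is shared by all fields satisfying (A) and (B), and the amplitude (8) depends only on derivatives of order at most $k$ at one point. For $k=1$ this recovers the quadrupling of [3]. For each $k\ge2$ it replaces the pair-model law (1) by a steeper power.

The area rule for small loops is likewise limited to single quanta. Two loops of equal area, one convex and one not, have probabilities of double winding whose ratio diverges as they shrink. The same holds for monopoles in any dimension.

Two problems remain open. Our results are limits at fixed $k$ and fixed shape, and we have not estimated how small a loop must be for them to set in. We have also not determined the exponents for $k\ge3$ on loops other than ellipses. The square in (19) shows that they can lie far below $2k^2$ even when the loop is convex.

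## References

[1] Kibble T W B 1976 *J. Phys. A* **9** 1387

[2] Zurek W H 1985 *Nature* **317** 505

[3] Zurek W H 2013 Topological relics of symmetry breaking: winding numbers and scaling tilts from random vortex–antivortex pairs, arXiv:1305.4695

[4] Lin S-Z *et al* 2014 *Nature Phys.* **10** 970 (arXiv:1506.05021)

[5] Massaro M, Shinn S-H, Thudiyangal M and del Campo A 2025 Circulation statistics and Migdal area rule beyond the Kibble–Zurek mechanism in a newborn Bose–Einstein condensate, arXiv:2508.11047

[6] Thudiyangal M and del Campo A 2024 *Phys. Rev. Research* **6** 033152

[7] Halperin B I 1981 in *Physics of Defects* ed R Balian, M Kléman and J-P Poirier (Amsterdam: North-Holland)

[8] Liu F and Mazenko G F 1992 *Phys. Rev. B* **46** 5963

[9] Berry M V and Dennis M R 2000 *Proc. R. Soc. A* **456** 2059

[10] Weir D J, Monaco R, Koshelets V P, Mygind J and Rivers R J 2013 Gaussianity revisited: exploring the Kibble–Zurek mechanism with superconducting rings, arXiv:1302.7296

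[11] Buckley J and Feldheim N 2018 *Probab. Theory Relat. Fields* **172** 583 (arXiv:1606.08208)

[12] Krishnapur M 2006 *J. Stat. Phys.* **124** 1399

[13] Fam A T 1989 The volume of the coefficient space stability domain of monic polynomials, *Proc. IEEE Int. Symp. on Circuits and Systems* p 1780

[14] Azaïs J-M and Delmas C 2019 Mean number and correlation function of critical points of isotropic Gaussian fields and some results on GOE random matrices, arXiv:1911.02300

[15] Ladgham S and Lachièze-Rey R 2022 Local repulsion of planar Gaussian critical points, arXiv:2209.04150

[16] Freund I and Shvartsman N 1994 *Phys. Rev. A* **50** 5164
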